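# Cyclic and dihedral Ramsey numbers of arbitrary mixtures of separated caterpillars and nested matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one formula for the cyclic and dihedral Ramsey numbers of any list of separated caterpillars and nested matchings. The formula is always correct to within 1, and it is exact for wide classes of lists, including all lists of graphs of even order. This extends the main theorem of Damnjanović, Furmanov, Maccarello and Menet and solves their problem on multicolor nested matchings. We also show that no formula depending only on the orders can be exact for every list.

## 1. Introduction

The vertices of $K_n$ are the elements of $\mathbb Z_n$, equally spaced clockwise on a circle, and its edges are chords. The *cyclic Ramsey number* $R_{\rm cyc}(G_1,\dots,G_k)$ is the least $n$ such that every $k$-edge-coloring of $K_n$ contains, for some $i$, a copy of $G_i$ in color $i$ that preserves the cyclic order of the vertices. For the *dihedral Ramsey number* $R_{\rm dih}$ the order may also be reversed, so $R_{\rm dih}\le R_{\rm cyc}$.

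A *separated caterpillar* of order $a\ge2$ is a rotation of a tree on $\{0,\dots,a-1\}$ whose edges $u_iv_i$ satisfy
$$u_1\le\dots\le u_{a-1}<v_{a-1}\le\dots\le v_1 .$$
Necessarily $v_i-u_i=a-i$, so consecutive edges share an endpoint. The stars $S_a$ and the alternating paths are examples. For even $b\ge 2$, the *nested matching* $M_b$ has the edges $\{v,b-1-v\}$ for $0\le v<b/2$.

Throughout, $H_1,\dots,H_r$ are separated caterpillars of orders $a_i\ge2$, the numbers $b_1,\dots,b_\ell\ge2$ are even, and $k=r+\ell\ge1$. We write $R_{\rm cyc}$ and $R_{\rm dih}$ for the Ramsey numbers of the list $(H_1,\dots,H_r,M_{b_1},\dots,M_{b_\ell})$. Put
$$\Sigma=\sum_i(a_i-2)+\sum_j(b_j-2),\qquad s=\#\{i:a_i\text{ odd}\},\qquad t=\#\{j:4\mid b_j\}.$$

### Previous results

- Damnjanović, Furmanov, Maccarello and Menet determined both numbers when $\ell=0$ [3, Theorem 1.3]. They also did so when every $H_i$ is a star and $t\le1$ [3, Theorem 1.5].
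- Bašić, Damnjanović, Stevanović and Stošić [1] and Kucheriya, Petr and Yan [5] settled several two-color cases. In particular, $R_{\rm cyc}(M_b,M_{b'})=b+b'-3$ when $4$ divides both $b$ and $b'$ [5].
- The case where every graph is $M_4$ is equivalent to finding the chromatic number of the convex segment disjointness graph. This was done by Fabila-Monroy, Jonsson, Valtr and Wood [4].

Problems 5.1, 5.2 and 5.3 of [3] ask for the values for arbitrary lists of, respectively, nested matchings, stars and nested matchings, and separated caterpillars and nested matchings.

### New results

**Theorem 1.** Let $N$ be the largest integer $n$ such that
$$n(\Sigma+1-n)\ \ge\ t(t-1)+s\,(n\bmod 2).\tag{1}$$
Then
$$N\le R_{\rm dih}\le R_{\rm cyc}\le N+1 .$$
Moreover, $R_{\rm dih}=R_{\rm cyc}=N+1$ in each of the following cases:

- **(a)** $s=0$;
- **(b)** $s$ is even and every $H_i$ is a star;
- **(c)** $t\in\{0,2\}$, or $t=1$ and $s$ is even;
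- **(d)** $t\ge2$ and $\Sigma\ge t(t+2s-1)$, in which case $N=\Sigma$;
- **(e)** $N$ is even, and either $N\le 2t$ or $s\ge4$ is even.

Theorem 1.3 of [3] is the special case $\ell=0$ of (c). Part (a) gives the following formula, whose case $r=0$ solves Problem 5.1 of [3].

**Corollary 2.** For every list of nested matchings and separated caterpillars of even order,
$$R_{\rm cyc}=R_{\rm dih}=\left\lfloor\frac{\Sigma+3+\sqrt{(\Sigma+1)^2-4t(t-1)}}{2}\right\rfloor .$$

Since $t(t+2s-1)\le(s+t)(s+t-1)\le k(k-1)$, part (d) gives the next statement.

**Corollary 3.** If $t\ge2$ and $\Sigma\ge k(k-1)$, then $R_{\rm cyc}=R_{\rm dih}=\Sigma+1$.

Together with [3, Theorem 1.5], this solves Problem 5.2 for all but finitely many lists for each $k$. Part (b) solves it whenever $s$ is even.

We do not solve Problems 5.2 and 5.3 completely: outside cases (a)–(e), Theorem 1 leaves two consecutive values. Section 6 shows that both values occur, even for two lists with the same orders.

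The main new tool is Lemma 6, which removes one vertex and one $M_4$-free edge set at a time with no loss in the edge count.

### Notation and quoted results

The *length* of an edge is the circular distance between its ends. A *thrackle* is an $M_4$-free set of edges, that is, a set in which any two edges cross or share an endpoint. A *belt* is an $M_6$-free set of edges. Put
$$c=\sum_i\Big\lfloor\frac{a_i-2}2\Big\rfloor,\qquad q=\sum_j\Big\lfloor\frac{b_j-2}4\Big\rfloor,\qquad C=c+2q,\qquad W=2C+s+2 .$$
Then $\Sigma=2C+s+2t$, and (1) is equivalent to
$$\binom{n-t+1}{2}\ \le\ (C+1)n+s\Big\lfloor\frac n2\Big\rfloor=\frac{Wn-s\,(n\bmod2)}2.\tag{2}$$
This holds for $n=t+1$, so $t+1\le N\le\Sigma+1$.

The proof of Theorem 1 uses two published results.

**Perles's bound** (see [2, Theorem 7]). An $n$-vertex graph with no cyclic copy of a given separated caterpillar of order $a$ has at most $\lfloor(a-2)n/2\rfloor$ edges.

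**Stong's theorem** [6]. The edges of a connected circulant graph of even order split into perfect matchings.

Note that a circulant graph is connected if its lengths include $1$ or two consecutive integers.

## 2. The upper bound

**Lemma 4.** Let $G\subseteq K_n$ be $M_b$-free and let $m=\lfloor(b-2)/4\rfloor$. One can delete at most $2mn$ edges of $G$ so that what remains is empty if $b=4m+2$, and is a thrackle if $b=4m+4$.

*Proof.* Each edge of $G$ determines two arcs of the circle. The *depth* of such an arc is the largest number of terms in a sequence of such arcs that starts with it and in which each arc lies in the interior of the previous one.

Distinct arcs with the same midpoint have distinct depths, and there are $2n$ possible midpoints. Hence at most $2mn$ arcs have depth at most $m$. Delete their edges.

Every remaining edge has $m$ further nested edges of $G$ on each side. So one remaining edge yields $M_{4m+2}$, and two disjoint remaining chords yield $M_{4m+4}$. ∎

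The next bound is stated in [4, Theorem 4] without the hypothesis $t\le n$. Some hypothesis is needed, since the bound is negative for large $t$, so we give an independent proof. The encoding of thrackles by lattice paths is taken from [4].

**Lemma 5.** For $t\le n$, the union of $t$ thrackles in $K_n$ has at most $tn-\binom t2$ edges.

*Proof.* Label the vertices $1,\dots,n$ and write edges as points $(x,y)$ with $x<y$. For $1\le p\le n$, a *chain of type $p$* is a set of integer points of $[1,p]\times[p,n]$ that is totally ordered coordinatewise.

Every thrackle is such a chain. Indeed, its intervals $[x,y]$ pairwise meet, so they have a common point $p$, and none lies in the interior of another. We bound the size of the union of any $t$ chains. All lattice paths below use unit steps right and up.

*Making the types distinct.* Suppose that two chains have the same type $p$. Extend both to lattice paths from $(1,p)$ to $(p,n)$. Their points on the line $y=p$ form initial segments, one of which contains the other. If $p<n$, delete the shorter segment from its path. This does not change the union, and it leaves a chain of type $p+1$. Using the line $x=p$ instead, we can change one of the types to $p-1$ if $p>1$.

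Since $t\le n$, some type is unused whenever a type is repeated. Moving a repetition step by step to the nearest unused type increases the number of types in use. We may therefore assume that the chains are lattice paths from $(1,p_i)$ to $(p_i,n)$ with distinct $p_i$.

*Counting.* Extend the $i$th path horizontally back to $(-p_i,p_i)$ and vertically on to $(p_i,2n-p_i)$. This adds $t(n+1)$ distinct new points. It suffices to show that any $t$ lattice paths with these endpoints cover at most $t(2n+1)-\binom t2$ points.

Suppose that a path passes through $(x-1,y),(x,y),(x,y+1)$ and that $(x,y)$ also lies on another path. Reroute the first path through $(x-1,y+1)$. This does not shrink the union, and it increases the sum of $y-x$ along the path. So after finitely many reroutings none is possible.

Now two paths sharing a horizontal step would both have to continue horizontally to the line $x+y=2n$. Two paths sharing a vertical step would both have to come vertically from the line $x+y=0$. As the endpoints are distinct, no step is shared. Hence every point lies on at most two paths.

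Each path has $2n+1$ points. Any two paths meet, because their order on $x+y=0$ is opposite to their order on $x+y=2n$. The bound follows. ∎

Suppose that $n\ge t$ and that a coloring of $K_n$ contains none of the forbidden cyclic copies. Perles's bound and Lemmas 4 and 5 give
$$\binom n2\le cn+s\Big\lfloor\frac n2\Big\rfloor+2qn+tn-\binom t2 ,$$
which is (2). Since $N+1$ violates (2), we obtain $R_{\rm cyc}\le N+1$.

## 3. Covering by thrackles

For integers $F\ge n\ge1$, define
$$g(x)=\Big\lfloor\frac{F+x}{n}\Big\rfloor\qquad(0\le x<n).$$
This is the unique integer sequence with sum $F$ and $g(0)\le\dots\le g(n-1)\le g(0)+1$. Let $I(n,F)$ be the graph obtained by joining each vertex $x$ to the next $g(x)-1$ vertices clockwise. Loops and repeated edges are always discarded.

The following facts are immediate.

- $I(n,F)$ increases with $F$, and it equals $K_n$ if $F\ge\binom{n+1}2$.
- $I(n,(d+1)n)$ consists of all edges of length at most $d$.
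- For $d<n$, take all edges of length at most $d$ on $n+1$ vertices and delete one vertex. The result is $I(n,(d+1)n-d)$, labeled so that the $d$ vertices preceding the deleted one are $0,\dots,d-1$.

**Lemma 6.** Let $F\ge n\ge2$. There are a thrackle $T$ and a vertex $p$ such that $I(n,F)\cup T$ contains every edge at $p$ and contains a rotated copy of $I(n-1,F)$ on the other vertices.

*Proof.* We may assume that $F<\binom{n+1}2$. Put $p=g(0)$, so that $1\le p\le n/2$. Put $\beta(x)=x+g(x)$, so that $p=\beta(0)<\beta(1)<\dots<\beta(p)$.

We have $\beta(p)\le n$. If $2p<n$, this follows from $g(p)\le p+1$. If $2p=n$, then $F+p<n(p+1)$, so $g(p)=p$.

Let $T$ consist of the edges $\{x,y\}$, read modulo $n$, for which
$$0\le x<p,\ \ \beta(x)\le y\le\beta(x+1),\qquad\text{or}\qquad x=p,\ \ \beta(p)\le y\le n .$$
Any two of these pairs can be ordered so that $0\le x\le x'\le p\le y\le y'\le n$. The two edges therefore cross or share an endpoint, and $T$ is a thrackle.

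The graph $I(n,F)$ joins $p$ to every $x$ with $0<x<p$, since $\beta(x)>p$. It also joins $p$ to every $y$ with $p<y<\beta(p)$. The remaining edges at $p$ lie in $T$.

Now delete $p$. In $I(n,F)\cup T$, a vertex $x<p$ is joined to all of $x+1,\dots,\beta(x+1)$, hence to the next $g(x+1)$ surviving vertices. A vertex $x>p$ is joined to its next $g(x)-1\le p$ vertices, none of which is $p$. Starting after $p$, the new sequence is therefore
$$g(p+1),\dots,g(n-1),\ g(1)+1,\dots,g(p)+1 .$$
It is nondecreasing, its terms differ by at most $1$, and its sum is $F-g(0)+p=F$. So it is the sequence defining $I(n-1,F)$. ∎

Iterating the lemma gives the following.

**Corollary 7.** Let $F\ge n>m\ge0$. There are $m$ thrackles and a set $V$ of $n-m$ vertices such that $I(n,F)$ and the thrackles together cover all edges not inside $V$ and a rotated copy of $I(n-m,F)$ on $V$. In particular, they cover $K_n$ if $\binom{n-m+1}2\le F$.

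**Lemma 8.** The edges of two consecutive lengths form a belt. Also, for every $F\ge n$ there is a belt $B$ such that $I(n,F)\cup B$ contains a rotated copy of $I(n,F+2n)$.

*Proof.* Consider a family of arcs, none of which lies in the interior of another. Their chords form a belt: among three nested chords, two would have their arcs on the same side, and one of these arcs would lie in the interior of the other. This proves the first claim.

For the second, extend $g$ periodically, so that $\beta(x)=x+g(x)$ is nondecreasing on $\mathbb Z$. Take the arcs $[x,y]$ with $\beta(x)\le y\le\beta(x+1)$ and $y<x+n$. Here $x<x'$ implies $y\le y'$, so their chords form a belt. Adding this belt replaces $g(x)$ by $g(x+1)+2$. ∎

## 4. Colorings

Call $n$ *good* if the edges of $K_n$ of length greater than $C$ can be covered by $s$ matchings and $t$ thrackles. The next lemma follows the colorings by length in [1, 3, 5]. Its caterpillar part is a variant of [3, Lemmas 3.1 and 3.3].

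**Lemma 9.** If $n$ is good, then $R_{\rm dih}>n$.

*Proof.* Distribute the lengths $1,\dots,c$ so that $H_i$ receives $\lfloor(a_i-2)/2\rfloor$ of them. Split the lengths $c+1,\dots,C$ into $q$ consecutive pairs, and give $\lfloor(b_j-2)/4\rfloor$ pairs to $M_{b_j}$. Partition the longer edges into $s$ matchings and $t$ thrackles. Give one matching to each $H_i$ of odd order and one thrackle to each $M_{b_j}$ with $4\mid b_j$.

A nested matching has at most two edges in a belt and at most one in a thrackle. So in the color of $M_{b_j}$ it has at most $b_j/2-1$ edges.

Suppose that the color of $H_i$ contains a cyclic or reversed copy of $H_i$. Taken in their defining order, its edges cut off nested arcs of strictly decreasing lengths. Hence each edge length occurs at most twice, and the edges of length greater than $c$ are consecutive in this order.

If $a_i$ is even, the copy has at least one edge of length greater than $c$, but this color has none. If $a_i$ is odd, the copy has at least two such edges, and two consecutive ones share an endpoint. But in this color such edges form a matching. ∎

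We next show how to use the matchings, either on the longest edges or on short ones.

**Lemma 10.** Let $j\ge1$ be odd, let $F\ge h\ge1$, and suppose that $\binom{h+1}2\le F+j\lfloor h/2\rfloor$. Then $I(h,F)$ and $j$ matchings cover $K_h$.

*Proof.* Since $K_h$ is a union of $h$ matchings, we may assume that $j<h$. Let $h'\in\{h,h+1\}$ be even and put $e=(h'-1-j)/2$. The edges of $K_{h'}$ of length greater than $e$ form a $j$-regular circulant graph. It splits into $j$ matchings, trivially if $j=1$ and by Stong's theorem otherwise.

If $h'=h+1$, delete a vertex. The edges outside the matchings then form $I(h,F_0)$, where $F_0=(e+1)h$ for even $h$ and $F_0=(e+1)h-e$ for odd $h$. In both cases $F_0=\binom{h+1}2-j\lfloor h/2\rfloor\le F$. ∎

From now on write $s=2\sigma+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $d=C+\sigma$. Thus
$$W=2d+\varepsilon+2,\qquad \Sigma=2d+\varepsilon+2t .$$

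**Lemma 11.** Let $n>2d$. The edges of length greater than $C$ in $I(n,(d+1)n-\lambda)$ can be covered by $2\sigma$ matchings in each of these cases:

- (i) $\lambda=0$, and either $\sigma=0$, or $\sigma\ge2$ and $n$ is even;
- (ii) $\sigma=1$ and $\lambda=\gcd(n,d)$;
- (iii) $\lambda=d$.

*Proof.* Case (i) is trivial for $\sigma=0$ and follows from Stong's theorem otherwise.

In (ii) the edges are $\{x,x+d\}$ for $\lambda\le x<n$. Every orbit of $x\mapsto x+d$ meets $\{0,\dots,\lambda-1\}$. So these edges form disjoint paths, which split into two matchings.

Case (iii) follows from (i) and (ii) by monotonicity, unless $n$ is odd and $\sigma\ge2$. In that case, apply (i) on $n+1$ vertices and delete a vertex. The deletion does not increase the length of any edge. ∎

**Proposition 12.** Let $n>t$ and $h=n-t$. Each of the following conditions implies that $n$ is good.

- **(A)** $n>2d$, and for some $\lambda$ allowed by Lemma 11,
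$$\binom{h+1}2\le(d+1)n-\lambda+\varepsilon\lfloor h/2\rfloor .$$
- **(B)** $s$ is odd and $\binom{h+1}2\le(C+1)n+s\lfloor h/2\rfloor$.
- **(C)** $n$ is even, $n\le2t$, and $n$ satisfies (2).

*Proof.* For (A), take $F=(d+1)n-\lambda$. Apply Lemma 11, then Corollary 7 with $t$ thrackles. If $\varepsilon=1$, finish on $V$ by Lemma 10 with $j=1$.

For (B), take $F=(C+1)n$. Apply Corollary 7 with $t$ thrackles, and finish on $V$ by Lemma 10 with $j=s$.

For (C), write $n=2m$, $u=C+1$ and $z=4u-3+2s=2W-3$. Consider the following points $(x,y)$.

| Points | Range | Values of $y-x$ |
|---|---|---|
| $(0,y)$ | $y\ge u$ | all integers $\ge u$ |
| $(-1-4i,\,u-i)$, $(-1-4i,\,u-1-i)$, $(-3-4i,\,u-1-i)$ | $0\le i\le u-2$ | all integers in $[u,4u-4]$ |
| $(-v,1)$ | $v$ odd, $4u-3\le v\le z$ | even integers in $[4u-2,2W-2]$ |
| $(-v,0)$ | $v$ odd, $v\ge z$ | odd integers $\ge z$ |

These points are totally ordered coordinatewise. Keep those with $y-x\le m$. Any two of them can be ordered so that $-m\le x\le x'\le0\le y\le y'\le m$, so the edges $\{x,y\}$ form a thrackle. Take its $m$ rotations by even amounts.

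Consider an edge $\{x,x+L\}$ with $u\le L\le m$. If $x$ is even, the edge is covered by a rotation of the first row of the table. If $x$ is odd, it is covered by a rotation of another row, except in two situations:

1. $L$ is one of the $s$ odd numbers $4u-3,4u-1,\dots,z-2$;
2. $L$ is even and $L\ge2W$.

For each $L$ in the first situation, the edges join odd vertices $x$ to even vertices $x+L$, so they form a matching. The edges in the second situation form the complement of $I(m,Wm)$ on the $m$ odd vertices. Inequality (2) says that $\binom{h+1}2\le Wm$, and $h=m-(t-m)$ with $0\le t-m<m$. By Corollary 7, these edges are covered by $t-m$ further thrackles. ∎

## 5. Proof of Theorem 1

The upper bound was proved in Section 2. It remains to prove the lower bounds.

### The case $t=0$

If $s=0$, then $N=2C+1$ and no edge of $K_N$ is longer than $C$. If $s$ is odd, then (B) for $n=N$ is exactly (2). If $s$ is even and positive, then $N=2C+s$, and Lemma 10 applies with $h=N$, $F=(C+1)N$ and $j=s-1$. In every case $N$ is good.

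From now on let $t\ge1$, and put $A=N-t$. Since $W>s$, the number $n=t+W-1$ satisfies (2). Therefore
$$A\ge W-1,\qquad\text{and in particular}\qquad N-1>2d.\tag{3}$$

### Cases (a) and (e)

Suppose that $s=0$, or that both $N$ and $s\ge4$ are even. Then $\lambda=0$ is allowed, and (A) for $n=N$ is exactly (2). If $N$ is even and $N\le2t$, use (C).

We may now assume that $s\ge1$. Then $W\ge3$, so $N-1>t$ by (3).

### Cases (c) and (d)

In these cases $n=\Sigma+1$ violates (1). Indeed, either $t\ge2$, or $s$ is even and positive and $\Sigma+1$ is odd. So $N\le\Sigma$. It suffices to prove that $n=\Sigma$ is good, for then
$$\Sigma+1\le R_{\rm dih}\le R_{\rm cyc}\le N+1\le\Sigma+1 .$$

For $n=\Sigma$ we have $n>\max(2d,t)$, and
$$Wn-h(h+1)=\Sigma-t(t-1),\qquad n-2\lfloor h/2\rfloor\le t+1 .$$
Hence (A) follows from
$$\Sigma\ge t(t-1)+2\lambda+\varepsilon(t+1),\tag{4}$$
and, for odd $s$, (B) follows from
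$$\Sigma\ge t(t-1)+s(t+1).\tag{5}$$

With $\lambda=d$, inequality (4) reduces to $t+\varepsilon\le3$. This proves (c).

For (d), assume that $\Sigma\ge t(t-1)+2st$.

- If $s$ is odd, then (5) holds.
- If $s\ge4$ is even, then $\Sigma$ is even and (4) holds with $\lambda=0$.
- If $s=2$, then (4) holds with $\lambda=\gcd(2d+2t,d)\le2t$.

### Case (b)

Put $D=c+\sigma$, so that $1\le D\le d$ and $N>2D$. Put $F_0=(c+1)N+s\lfloor N/2\rfloor$. We claim that $I(N,F_0)$ is a union of $s$ matchings and $c$ graphs of maximum degree at most $2$.

If $N$ is even, this graph consists of all edges of length at most $D$. It splits into $2D=2c+s$ matchings by Stong's theorem, and the claim follows.

If $N$ is odd, split the edges of length at most $D$ on $N+1$ vertices into $2D$ perfect matchings, and delete a vertex. This splits $I(N,(D+1)N-D)$ into $2D$ matchings. The neighbors of the deleted vertex were $0,\dots,2D-1$, so we may name the matchings $Q_0,\dots,Q_{2D-1}$ with $Q_x$ missing the vertex $x$.

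Since $F_0=(D+1)N-\sigma$, the additional edges of $I(N,F_0)$ are $\{x,x+D\}$ for $\sigma\le x<D$. Combine each of these $c$ edges with $Q_x$ and $Q_{x+D}$. This gives $c$ graphs of maximum degree at most $2$ and leaves $2\sigma=s$ matchings, proving the claim.

By the claim, the star colors can cover $I(N,F_0)$ with maximum degree at most $a_i-2$ in color $i$. By Lemma 8, adding $q$ belts gives a rotated copy of $I(N,F_0+2qN)$. The number $F_0+2qN$ is the right side of (2) for $n=N$, so Corollary 7 covers the remaining edges by $t$ thrackles. Distribute the belts and thrackles among the nested matchings as in Lemma 9, and give each edge any one color that covers it. This shows that $R_{\rm dih}>N$.

### The general bound $R_{\rm dih}\ge N$

We show that $N-1$ or $N$ is good. By (2),
$$\binom A2=\binom{A+1}2-A\le(d+1)N+\varepsilon\lfloor N/2\rfloor-A .$$
So (A) holds for $n=N-1$ and $\lambda=d$ provided that
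$$A\ge2d+1+\varepsilon\big(\lfloor N/2\rfloor-\lfloor(A-1)/2\rfloor\big).$$
The difference of the two floors is at most $\lfloor t/2\rfloor+1$. It is therefore enough that
$$A\ge W-1+\varepsilon\lfloor t/2\rfloor.\tag{6}$$

Suppose that (6) fails. Then $t\ge2$ by (3), and $W\ge A+2-t/2$. Since $W\ge s+2$,
$$W(N+1)-s\ \ge\ WN+2\ \ge\ \Big(A+2-\frac t2\Big)(A+t)+2=(A+1)(A+2)+t+\frac{(t-2)(A-t)}2 .$$
If $A\ge t$, this shows that $N+1$ satisfies (2), contradicting the maximality of $N$. Hence $A<t$, that is, $N<2t$.

Let $n$ be the even member of $\{N-1,N\}$. The concave function $x(\Sigma+1-x)$ is at least $t(t-1)$ at $x=t+1$ and at $x=N$, hence also at $x=n$. Thus $n$ satisfies (1), and it is good by (C). This completes the proof. ∎

## 6. Both values occur

Let $P$ be the path $0,3,1,2$, which is a separated caterpillar of order $4$. The lists $(S_3,S_4,M_4)$ and $(S_3,P,M_4)$ have the same orders, with $\Sigma=5$, $s=t=1$ and $N=6$.

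**Proposition 13.** $R_{\rm cyc}(S_3,S_4,M_4)=6$, whereas $R_{\rm cyc}(S_3,P,M_4)=7$.

*Proof.* For stars and nested matchings with $t=1$ and $s$ odd, the value is $\Sigma+1$ by [3, Theorem 1.5]. This gives the first equality.

For the second, color $K_6$ with the three classes
$$\{12,34,50\},\qquad\{01,13,23,35,45,51\},\qquad\{02,24,40,03,14,25\}.$$
The first class is a matching and the third is a thrackle. For each edge $xy$ of the second class, in the order written, $y$ is the first neighbor of $x$ clockwise in that class. The middle edge of a cyclic copy of $P$ has this property at neither end, so the second class contains no cyclic copy of $P$.

Hence $R_{\rm cyc}(S_3,P,M_4)\ge7$, and Theorem 1 gives equality. ∎

Thus, unlike in [3, Theorem 1.3], the cyclic Ramsey number of a mixed list can depend on the shapes of the caterpillars. The gap of 1 in Theorem 1 cannot be closed for all lists by a formula in the orders alone.
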